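# A sharp comparison between the Schwarzian derivative and the length of the bending lamination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi$ be the Schwarzian of a complex projective structure on a closed surface $S$ of genus at least two, and let $L$ be the length of its bending lamination. Bridgeman and Bromberg proved that $\|\phi\|_2^2\le(1+\|\phi\|_\infty)^2L$. We prove
$$\frac{L^2}{8\pi|\chi(S)|}\le\|\phi\|_2^2\le\frac12\|\phi\|_\infty L,\qquad \|\phi\|_1\le\frac32L .$$
The constant $\frac12$ is best possible in every genus, and the dependence on $\|\phi\|_\infty$ is optimal within a factor of two at every scale. The lower bound is optimal up to a universal factor.

## 1. Introduction

Let $\Sigma$ be a complex projective structure on a closed surface $S$ of genus at least two. Let $X$ be the underlying Riemann surface, and let $h$ be its hyperbolic metric, with area form $dA$. The Schwarzian derivative of the developing map $f:\mathbb D\to\widehat{\mathbb C}$ descends to a holomorphic quadratic differential $\phi$ on $X$. Its pointwise norm is $\|\phi(z)\|=|\phi|/h$, and $\|\phi\|_p$ denotes the $L^p(dA)$-norm of this function.

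By Thurston's theorem, $\Sigma$ is obtained by grafting a hyperbolic surface $Y$ along a measured lamination $\lambda$, the bending lamination. We write $L$ for the length of $\lambda$ in $Y$.

### Previous results

To our knowledge, the best general upper bound for $\|\phi\|_2$ in terms of $L$ is due to Bridgeman and Bromberg [BB1, BB2]. Using $W$-volume, they proved
$$\|\phi\|_2\le(1+\|\phi\|_\infty)\sqrt L. \tag{1}$$
If $f$ is injective, the Kraus–Nehari bound $\|\phi\|_\infty\le\frac32$ turns this into $\|\phi\|_2\le\frac52\sqrt L$.

In the other direction, Bridgeman, Brock and Bromberg [BBB, Theorem 2.10] deduced from a theorem of Anderson [A] that
$$L\le4\pi|\chi(S)|\,\|\phi\|_\infty. \tag{2}$$
Under the additional hypothesis $\|\phi\|_\infty\le K$, they also proved a bound of the form
$$L\le|\chi(S)|\,G_K(\|\phi\|_2), \tag{3}$$
where $G_K(t)$ is of order $t^{1/5}$ as $t\to0$ [BBB, Theorem 2.20].

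Dumas [D] determined the asymptotics of $\phi$ in $L^1$ as $\lambda\to\infty$ with $X$ fixed, with constants depending on $X$. Bridgeman and Tee [BT] bound a different quantity, the bending across arcs of fixed length, in terms of $\|\phi\|_\infty$.

### New results

**Theorem A.** *Every projective structure on $S$ satisfies*
$$\|\phi\|_2^2\le\tfrac12\,\|\phi\|_\infty\,L .$$
*The constant $\frac12$ is best possible in every genus. In particular, if the developing map is injective, then $\|\phi\|_2\le\frac{\sqrt3}2\sqrt L$.*

Since $(1+M)^2\ge8\cdot\frac M2$, this improves the square of (1) by a factor of at least $8$ for every non-Fuchsian structure. The factor tends to infinity both as $\|\phi\|_\infty\to0$ and as $\|\phi\|_\infty\to\infty$.

More precisely, let $\mathcal C_S(M)$ be the least constant such that $\|\phi\|_2^2\le\mathcal C_S(M)L$ for all structures on $S$ with $\|\phi\|_\infty\le M$. We show that, for every $M>0$,
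$$\frac M4\Big(1+\frac1{\sqrt{1+2M}}\Big)\le\mathcal C_S(M)\le\frac M2. \tag{4}$$

**Theorem B.** *Every projective structure on $S$ satisfies*
$$L\le\sqrt{8\pi|\chi(S)|}\;\|\phi\|_2 .$$
*This is optimal up to a universal factor, in every genus and for every value of $\|\phi\|_2$.*

Theorem B implies (2). It also replaces the exponent $\frac15$ in (3) by the optimal exponent $1$, and removes the hypothesis on $\|\phi\|_\infty$.

For the $L^1$-norm there is an upper bound involving neither $\|\phi\|_\infty$ nor the genus.

**Theorem C.** *Every projective structure on $S$ satisfies $\|\phi\|_1\le\frac32L$.*

The best constant in Theorem C lies in $[1,\frac32]$. We do not determine it, nor the exact value of $\mathcal C_S(M)$ for fixed $M$. Section 7 gives an application to renormalized volume.

### Method

We do not use $W$-volume. We start from Dumas's decomposition of the Schwarzian [D], which is based on the Osgood–Stowe tensor [OS]. We read it as an equation for the Hessian of the conformal factor between the Thurston metric and the hyperbolic metric.

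Integration by parts then gives exact formulas for $\|\phi\|_2^2$ and for a weighted version of it. The first formula yields Theorem B. The second, combined with a gradient estimate and a suitable test function, yields Theorem A. Theorem C comes from a classical coefficient inequality for bounded univalent functions.

## 2. The Thurston metric

We use the following standard facts; see [KT], [KP] and [D, §§4–5].

**(F1)** Grafting $(\lambda,Y)\mapsto\Sigma$ is a homeomorphism onto the space of marked projective structures. The quantities $L$ and $\|\phi\|_p$, $1\le p\le\infty$, are continuous on this space. Weighted simple closed curves are dense among measured laminations.

**(F2)** A *round disc* is an open set $D\subset\mathbb D=\widetilde X$ that $f$ maps injectively onto a round disc in $\widehat{\mathbb C}$. The *Thurston metric* $g$ is, at each point, the minimum of the Poincaré metrics of the round discs containing that point. This minimum is attained. By the Schwarz lemma, $g\ge h$.

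**(F3)** Suppose $\lambda=\theta\gamma$, where $\theta>0$ and $\gamma$ is a simple closed geodesic of length $\ell$ in $Y$. Then $X$ contains a cylinder
$$C=\{w=x+iy:\ |y|\le\theta/2\}/\ell\mathbb Z,$$
on which $g=|dw|^2$ and $e^w$ is a local projective coordinate. On $X\setminus C$, the metric $g$ is given in projective charts by the Poincaré metric of a round disc. The coordinate $w$ extends to a collar of $C$, where $g=|dw|^2/\cos^2(|y|-\theta/2)$.

By (F1), it suffices to prove the inequalities in Theorems A–C in the situation of (F3). **We assume this through the end of Section 5.**

### Notation

Gradients, Hessians, divergences and norms are taken with respect to $h$. Write $g=e^{2u}h$, and put
$$r=e^u\ge1,\qquad s=|\nabla u|^2,\qquad P=r^2-1+s,\qquad \alpha=2\|\phi(\cdot)\|,$$
$$b=2\|\phi\|_\infty=\max\alpha,\qquad c=\sqrt{1+b}.$$
Let $m=r^2$ on $C$ and $m=0$ elsewhere. The measure $d\mu=m\,dA$ equals $dx\,dy$ on $C$, so
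$$\mu(X)=\theta\ell=L.$$
On $C$, the vectors $\tau=r\partial_x$ and $\nu=r\partial_y$ are $h$-orthonormal. We write $u_\tau=du(\tau)=r_x$ and $u_\nu=du(\nu)=r_y$. Terms containing the factor $m$ are zero outside $C$.

Finally, let $\Psi=-\operatorname{Re}\phi$. This is a traceless symmetric 2-tensor with eigenvalues $\pm\alpha/2$. It is divergence-free because $\phi$ is holomorphic.

By (F3), $u$ is $C^{1,1}$ and is smooth away from $\partial C$. Near a point of $\partial C$, its restriction to either side extends smoothly across $\partial C$. All vector fields whose divergence we integrate below are therefore Lipschitz, and their divergences have integral zero.

**Lemma 1.** *Away from $\partial C$, and on $\partial C$ as one-sided limits,*
$$\Delta u=r^2-1-m, \tag{5}$$
$$\operatorname{Hess}u=du\otimes du+\tfrac12(r^2-1-s)h-\Psi-m\,\nu^\flat\otimes\nu^\flat, \tag{6}$$
$$\langle\nabla P,\nabla u\rangle=(P+2r^2)s-2\Psi(\nabla u,\nabla u)-2m\,u_\nu^2. \tag{7}$$
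*Moreover, on $C$,*
$$2\Psi(\tau,\tau)=P-2r\,r_{xx}. \tag{8}$$

*Proof.* The curvature $K_g$ is $0$ in $C$ and $-1$ outside it. Thus (5) is the equation $\Delta u=-1-K_ge^{2u}$.

For a conformal metric $\sigma^{-2}|dz|^2$, its Schwarzian tensor relative to $\Sigma$ is
$$Q=\Big(-\frac{\sigma_{zz}}\sigma-\frac12Sf\Big)dz^2,$$
where $Sf$ is the Schwarzian derivative of a projective chart with respect to $z$. This does not depend on the holomorphic coordinate $z$ (see [OS], [BB2]). Direct substitution, using $S(e^w)=-\frac12$, gives
$$Q(h)=-\tfrac12\phi,\qquad Q(g)=\tfrac14dw^2\ \text{ in }C,\qquad Q(g)=0\ \text{ outside }C.$$
Hence
$$2\operatorname{Re}Q(h)=\Psi,\qquad 2\operatorname{Re}Q(g)=\tfrac m2(\tau^\flat\otimes\tau^\flat-\nu^\flat\otimes\nu^\flat)=\tfrac m2h-m\,\nu^\flat\otimes\nu^\flat.$$

If $h=e^{2\varphi}|dz|^2$, then $Q(g)-Q(h)=(u_{zz}-2\varphi_zu_z-u_z^2)dz^2$. Twice the real part of this is the traceless part of $\operatorname{Hess}u-du\otimes du$. By (5), the trace part of that tensor is $\frac12(r^2-1-m-s)h$. Adding the two parts gives (6).

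Equation (7) follows from (6) and
$$\langle\nabla P,\nabla u\rangle=2r^2s+2\operatorname{Hess}u(\nabla u,\nabla u).$$

On $C$ we have $h=r^{-2}|dw|^2$, so $Q(h)=(\frac14-r_{ww}/r)dw^2$. Therefore
$$2\Psi(\tau,\tau)=r^2-r(r_{xx}-r_{yy}).$$
Since $h$ has curvature $-1$, we also have $r(r_{xx}+r_{yy})=s-1$. Eliminating $r_{yy}$ gives (8). ∎

Integrating (5) recovers the familiar formula
$$L=\int_X(r^2-1)\,dA. \tag{9}$$

## 3. Pointwise estimates and Theorem C

**Lemma 2.** *At every point of $X$,*
$$\alpha\le3(r^2-1),\qquad |\nabla u|\le2(r-1).$$
*In particular, $P\le(r-1)(5r-3)$.*

*Proof.* Lift the point to $0\in\mathbb D$, and let $D$ be a round disc realizing the minimum in (F2). Let
$$j(z)=\beta(z+a_2z^2+a_3z^3+\cdots),\qquad \beta>0,$$
map $\mathbb D$ conformally onto $D\subset\mathbb D$. By (F2),
$$u(j(z))\le\log\frac{1-|j(z)|^2}{|j'(z)|(1-|z|^2)},$$
with equality at $0$. Both sides are $C^1$, so their differentials also agree at $0$.

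Since $f\circ j$ is a Möbius transformation, $j^*\phi=-Sj\,dz^2$. At $0$ we have $j^*h=4\beta^2|dz|^2$ and $Sj=6(a_3-a_2^2)$. Thus, at the given point,
$$r=\frac1\beta,\qquad|\nabla u|=\frac{|a_2|}\beta,\qquad\alpha=\frac{3|a_3-a_2^2|}{\beta^2}.$$
The lemma now follows from the classical inequalities of Pick and Nehari for bounded univalent functions:
$$|a_2|\le2(1-\beta),\qquad|a_3-a_2^2|\le1-\beta^2.$$

We recall their proof. For $|\omega|=1$, the function $J=\beta^{-1}j/(1-\omega j)^2$ is normalized and univalent, and
$$\frac1{J(z)}=\frac1z-(a_2+2\omega\beta)+(a_2^2-a_3+\omega^2\beta^2)z+\cdots.$$
Bieberbach's inequality gives $|a_2+2\omega\beta|\le2$. The area theorem gives $|a_2^2-a_3+\omega^2\beta^2|\le1$. Now maximize each left side over $\omega$. ∎

**Proof of Theorem C.** By Lemma 2 and (9),
$$2\|\phi\|_1=\int_X\alpha\,dA\le3\int_X(r^2-1)\,dA=3L.\qquad∎$$

Anderson's theorem [A] states that $r^2-1\le b$. We need a version that includes the gradient.

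**Lemma 3.** *We have $P\le b$ on $X$. In particular, $r\le c$.*

*Proof.* First consider a maximum point of $r$. If it lies outside $C$, then (5) gives $r^2-1=\Delta u\le0$. If it lies in the closed cylinder $C$, then $r_{xx}\le0$ and $s=0$ there, so (8) gives $r^2-1\le2\Psi(\tau,\tau)\le b$. Thus $r^2-1\le b$ everywhere.

Now suppose that $P$ has a maximum greater than $b$ at $z_0$. Then $s(z_0)>0$. Since $m\,u_\nu^2\le r^2s$ and $2\Psi(\nabla u,\nabla u)\le bs$, equation (7) gives
$$\langle\nabla P,\nabla u\rangle\ge(P-b)s>0\quad\text{at }z_0.$$
If $z_0\notin\partial C$, this contradicts maximality.

If $z_0\in\partial C$, the same strict inequality holds for the smooth extensions of $P$ from both sides. Both extensions take the value $P(z_0)$ at $z_0$, and both increase along a curve with initial velocity $\nabla u(z_0)$. At each nearby point, $P$ equals one of them. This again contradicts maximality. ∎

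## 4. Two exact formulas and Theorem B

**Proposition 4.** *We have*
$$\int_X\frac{\alpha^2}r\,dA=\int_C\frac{2\Psi(\tau,\tau)}r\,d\mu=\int_C\frac Pr\,d\mu \tag{10}$$
*and*
$$4\|\phi\|_2^2=\int_XP^2\,dA+2\int_{X\setminus C}r^2s\,dA+4\int_Cr^2u_\tau^2\,dA. \tag{11}$$

*Proof.* The tensor $\Psi$ is traceless and divergence-free, and $|\Psi|^2=\alpha^2/2$. Regarding it as an endomorphism and using (6), we get
$$\operatorname{div}(\Psi\nabla u)=\langle\Psi,\operatorname{Hess}u\rangle=\Psi(\nabla u,\nabla u)-\tfrac12\alpha^2+m\Psi(\tau,\tau). \tag{12}$$
The weight $r^{-1}=e^{-u}$ cancels the first term on the right:
$$\operatorname{div}(r^{-1}\Psi\nabla u)=r^{-1}\big(-\tfrac12\alpha^2+m\Psi(\tau,\tau)\big).$$
Integration gives the first equality in (10). The second follows from (8), because $\int_Cr_{xx}\,dx\,dy=0$ by periodicity in $x$.

Next integrate (12). Using (8) and $-\int_Crr_{xx}\,d\mu=\int_Cu_\tau^2\,d\mu$, we obtain
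$$\int_X\alpha^2dA=\int_C(P+2u_\tau^2)\,d\mu+2\int_X\Psi(\nabla u,\nabla u)\,dA. \tag{13}$$
By (5) and (7),
$$\operatorname{div}(P\nabla u)=P^2-mP+2r^2s-2\Psi(\nabla u,\nabla u)-2m\,u_\nu^2.$$
The integral of this expression is zero. Adding it to the right side of (13) gives
$$\int_X\alpha^2dA=\int_X\big(P^2+2r^2s+2m(u_\tau^2-u_\nu^2)\big)dA.$$
On $C$ we have $m=r^2$ and $s=u_\tau^2+u_\nu^2$, so this is (11). ∎

**Proof of the inequality in Theorem B.** By (9), the Cauchy–Schwarz inequality and (11),
$$L^2\le\Big(\int_XP\,dA\Big)^2\le2\pi|\chi(S)|\int_XP^2\,dA\le8\pi|\chi(S)|\,\|\phi\|_2^2.\qquad∎$$

## 5. Proof of the inequality in Theorem A

We must show that
$$\int_X\alpha^2\,dA\le bL.$$
Since $L>0$, equation (9) and Lemma 3 give $b>0$, so $c>1$. Formula (10) immediately gives the weaker bound $cbL$. To remove the factor $c$, we combine both expressions in (10) with a weighted form of (5).

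### Step 1. Parameters

Define
$$(k,\eta)=\begin{cases}\big(\frac{3c+2}5,\ 1\big)&\text{if }c\le2,\\[3pt] \big(\sqrt b,\ \frac16\big)&\text{if }c>2.\end{cases}$$
In both cases $1<k<c$, and
$$\frac k{c-k}\ge\frac{3c^2}b,\qquad\eta k\ge c-k. \tag{14}$$
Indeed, for $c\le2$ the first inequality is equivalent to $(2-c)(3c+1)\ge0$, and it implies the second. For $c>2$ we have $k/(c-k)=k(c+k)>2b>6$, whereas $3c^2/b<4$.

### Step 2. Reduction to a pointwise inequality

Since $2\Psi(\tau,\tau)\le\alpha$, a convex combination of the two expressions in (10) gives
$$\int_X\frac kr\,\alpha^2\,dA\le\int_Xm\,\frac kr\big((1-\eta)\alpha+\eta P\big)\,dA. \tag{15}$$

Define a Lipschitz function on $[1,c]$ by
$$G(r)=0\quad(r\le k),\qquad G(r)=\frac{b^2(1-k/r)}{r^2-1}\quad(r>k).$$
Put $\dot G=rG'(r)$ for $r>k$, and $\dot G=0$ for $r\le k$. Then $\nabla(G\circ r)=\dot G\,\nabla u$ almost everywhere; on the level set $\{r=k\}$, both sides vanish almost everywhere. Integrating $\operatorname{div}(G\nabla u)$ and using (5), we get
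$$\int_X\big(G\,(r^2-1-m)+\dot Gs\big)\,dA=0. \tag{16}$$

Set
$$T=\Big(\frac kr-1\Big)\alpha^2+G\,(r^2-1-m)+\dot Gs+m\Big[b-\frac kr\big((1-\eta)\alpha+\eta P\big)\Big].$$
By (15), (16) and $\int_Xm\,dA=L$,
$$\int_XT\,dA\le bL-\int_X\alpha^2\,dA.$$
It therefore suffices to prove that $T\ge0$ everywhere.

### Step 3. The region $k<r\le c$

Here $T$ is a decreasing function of $\alpha\in[0,b]$, so we may replace $\alpha$ by $b$. Since $G\,(r^2-1)=b^2(1-k/r)$, this gives
$$T\ge\dot Gs+m\Big[b\Big(1-\frac kr\Big)-G+\frac{\eta k}r(b-P)\Big].$$
Also,
$$G-b\Big(1-\frac kr\Big)=\frac Gb\big(b-(r^2-1)\big)=\frac Gb\big(s+(b-P)\big).$$
Hence
$$T\ge\Big(\dot G-\frac{mG}b\Big)s+m\Big(\frac{\eta k}r-\frac Gb\Big)(b-P). \tag{17}$$
By Lemma 3, $b-P\ge0$. We check that the two coefficients are nonnegative.

The function
$$(r-k)\Big(\frac{2r^2}{r^2-1}+\frac{r^2}b\Big)=2\cdot\frac{r-k}{r-1}\cdot\frac{r^2}{r+1}+\frac{(r-k)r^2}b$$
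is increasing on $[k,c]$. Its value at $c$ is $3c^2(c-k)/b$, which is at most $k$ by (14). Therefore
$$\frac{\dot G}G=\frac k{r-k}-\frac{2r^2}{r^2-1}\ge\frac{r^2}b\ge\frac mb.$$
So the first coefficient in (17) is nonnegative, and $G$ is increasing. By (14) again,
$$rG(r)\le cG(c)=b(c-k)\le b\eta k.$$
So the second coefficient is nonnegative too, and $T\ge0$.

### Step 4. The region $1\le r\le k$

Here
$$T=\Big(\frac kr-1\Big)\alpha^2+m\Big[b-\frac kr\big((1-\eta)\alpha+\eta P\big)\Big].$$
The first term is nonnegative, so we may assume $m=r^2$.

*Case $c\le2$.* We have $\eta=1$. By Lemma 2, and because $(1-1/r)(5r-3)$ is increasing for $r\ge1$,
$$\frac kr P\le(k-1)(5k-3)=b-\frac45(c-1)(2-c)\le b.$$
Thus $T\ge0$.

*Case $c>2$.* We have $k^2=b$ and $\eta=\frac16$. Put $t=r/k$, $a=\alpha/b$ and $q=P/b$. Then $0<t\le1$ and $0\le a\le1$. Lemmas 2 and 3 give
$$q\le\min(1,5t^2)\le\sqrt5\,t.$$
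In these variables,
$$\frac T{b^2}=\frac{1-t}t\,a^2-\frac56ta+t^2-\frac16tq.$$

If $t\ge\frac79$, the derivative of this expression in $a\in[0,1]$ is at most $\frac47-\frac{35}{54}<0$. The expression is therefore at least its value at $a=q=1$, which is $(1-t)(t^{-1}-t)\ge0$.

If $t\le\frac79$, we minimize over all real $a$ and use $q\le\sqrt5\,t$:
$$\frac T{b^2}\ge t^2\Big(1-\frac{\sqrt5}6-\frac{25}{144}\cdot\frac t{1-t}\Big)\ge t^2\Big(1-\frac{\sqrt5}6-\frac{175}{288}\Big)>0.$$
The last inequality holds because $\frac{\sqrt5}6<\frac38$ and $\frac{175}{288}<\frac58$.

Thus $T\ge0$ in all cases. ∎

By (F1), the inequalities in Theorems A, B and C now hold for all projective structures on $S$.

## 6. Sharpness

**Proposition 5.** *Fix $S$ and $M>0$, and put $\kappa=\sqrt{1+2M}$. There are projective structures $\Sigma_n$ on $S$ such that $\|\phi_n\|_\infty\to M$ and*
$$\liminf_{n\to\infty}\frac{\|\phi_n\|_2^2}{L_n}\ge\frac M4\Big(1+\frac1\kappa\Big),\qquad\liminf_{n\to\infty}\frac{\|\phi_n\|_1}{L_n}\ge\frac12\Big(1+\frac1\kappa\Big).$$

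*Proof.* Let $\theta=\pi(\kappa-1)$. Choose hyperbolic structures $Y_n$ in which a fixed simple closed curve $\gamma$ has length $\ell_n\to0$. Let $\Sigma_n$ be the grafting of $Y_n$ along $\theta\gamma$, so that $L_n=\theta\ell_n$. Write its Thurston metric as $g_n=e^{2u_n}h_n$.

*The model.* On the strip $|y|<\kappa\pi/2$, put $t=\kappa\pi/2-|y|$ and define
$$g_*=\begin{cases}|dw|^2&t\ge\pi/2,\\ |dw|^2/\sin^2t&t\le\pi/2,\end{cases}\qquad h_*=\frac{|dw|^2}{\kappa^2\cos^2(y/\kappa)}.$$
The metric $h_*$ is hyperbolic. Write $g_*=e^{2u_*}h_*$. For $t\le\pi/2$,
$$u_*=\log\frac{\kappa\sin(t/\kappa)}{\sin t}.$$
This extends to a smooth even function of $t$ near $0$ that vanishes at $0$.

*Convergence of the metrics.* Fix a small $\delta>0$. By the collar lemma and (F3), for large $n$ the surface $\Sigma_n$ contains the annulus $\{t>\delta/2\}/\ell_n\mathbb Z$. On this annulus $g_n=g_*$, and $e^w$ is a local projective coordinate.

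Fix a smooth function $\zeta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $v=\zeta(t/\delta)u_*$ on the annulus, and extend it by zero. The metric $\tilde h_n=e^{-2v}g_n$ is smooth, and it has curvature $-1$ outside $\{\delta\le t\le2\delta\}$. On that set $v=O(\delta^2)$ and $v_{tt}=O(1)$, so the curvature is
$$\tilde K=e^{2v}(-1+v_{tt}\sin^2t)=-1+O(\delta^2).$$
The implied constants are independent of $n$ and $\delta$.

Write $h_n=e^{2\psi}\tilde h_n$, so that $\psi=v-u_n$ and $\Delta_{\tilde h_n}\psi=\tilde K+e^{2\psi}$. Evaluating this equation at a maximum and at a minimum of $\psi$ gives
$$\sup|u_n-v|=O(\delta^2). \tag{18}$$

Since $\delta$ is arbitrary, the logarithmic densities of the lifted metrics $h_n$ converge to that of $h_*$, uniformly on each substrip $\{t\ge t_0\}$ with $t_0>0$. They all solve $\varphi_{xx}+\varphi_{yy}=e^{2\varphi}$. Interior elliptic estimates therefore give uniform $C^2$ convergence on each such substrip.

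*Convergence of the Schwarzians.* We have $Q(h_*)=\frac14(1-\kappa^{-2})dw^2$ and $\phi_n=-2Q(h_n)$. Hence, uniformly on each substrip,
$$\|\phi_n(w)\|\longrightarrow\frac{\kappa^2-1}2\cos^2(y/\kappa)=M\cos^2(y/\kappa).$$
On the complement in $\Sigma_n$ of $\{t\ge2\delta\}$, equation (18) gives $u_n=O(\delta^2)$. By Lemma 2, the pointwise norm of $\phi_n$ is $O(\delta^2)$ there. It follows that $\|\phi_n\|_\infty\to M$.

Finally, integrate over larger and larger subannuli. For $p=1,2$,
$$\liminf_{n\to\infty}\frac{\|\phi_n\|_p^p}{L_n}\ge\frac{M^p}{\theta\kappa^2}\int_{-\kappa\pi/2}^{\kappa\pi/2}\cos^{2p-2}(y/\kappa)\,dy.$$
The integral equals $\kappa\pi$ for $p=1$ and $\kappa\pi/2$ for $p=2$. Substituting $\theta=\pi(\kappa-1)$ and $M=(\kappa^2-1)/2$ gives the two bounds. ∎

**Theorems A and C.** Apply Proposition 5 with $M'<M$ and let $M'\uparrow M$. This gives the lower bound in (4). Letting $M\to0$ shows that the constant $\frac12$ in Theorem A is best possible. It also shows that the constant in Theorem C cannot be smaller than $1$.

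**Theorem B.** Fix a Riemann surface $X_0$ of genus two. Every holomorphic quadratic differential on $X_0$ is the Schwarzian of a projective structure. The space of these differentials is finite-dimensional, so Theorem C gives
$$\|\phi\|_2\le C_0\|\phi\|_1\le\tfrac32C_0L$$
for a fixed constant $C_0$.

Passing to an unbranched cover of degree $d$ multiplies each of $L$, $\|\phi\|_2^2$ and $|\chi|$ by $d$. Such covers realize every genus at least two. Thus, in every genus and for every prescribed value of $\|\phi\|_2$, there is a structure with
$$L\ge\frac{\sqrt2}{3C_0}\sqrt{|\chi(S)|}\,\|\phi\|_2.$$
This completes the proofs of Theorems A and B.

## 7. Renormalized volume

Let $N$ be a convex cocompact hyperbolic 3-manifold whose conformal boundary $\partial_cN$ is nonempty and has all components of genus at least two. Let $V_C$ be the volume of its convex core and $V_R$ its renormalized volume. Let $\phi$ be the Schwarzian of the projective boundary and $L$ the total bending length. It is known that
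$$\tfrac14L\le V_C-V_R\le\tfrac12L; \tag{19}$$
see [BBB, §3], which builds on [S].

For incompressible boundary, [BBB, Theorem 1.2] bounds $V_C-V_R$ by $|\chi(\partial_cN)|$ times a function of order $\|\phi\|_2^{1/5}$. We obtain a linear bound, with no incompressibility hypothesis.

**Corollary 6.** *For every such $N$,*
$$\tfrac16\|\phi\|_1\le V_C-V_R\le\sqrt{2\pi|\chi(\partial_cN)|}\;\|\phi\|_2.$$
*If the boundary is incompressible, then also $\|\phi\|_2^2\le3(V_C-V_R)$.*

*Proof.* Sum Theorems B and C over the boundary components, using Cauchy–Schwarz for Theorem B, and apply (19). If the boundary is incompressible, the developing maps are injective. Theorem A then gives $\|\phi\|_2^2\le\frac34L$, and (19) finishes the proof. ∎

## References

[A] C. G. Anderson, *Projective structures on Riemann surfaces and developing maps to $\mathbb H^3$ and $\mathbb{CP}^n$*, Ph.D. thesis, UC Berkeley, 1998.

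[BB1] M. Bridgeman and K. Bromberg, *A bound on the $L^2$-norm of a projective structure by the length of the bending lamination*, arXiv:2201.08926.

[BB2] M. Bridgeman and K. Bromberg, *Epstein surfaces, W-volume, and the Osgood–Stowe differential*, arXiv:2402.15065.

[BBB] M. Bridgeman, J. Brock and K. Bromberg, *Schwarzian derivatives, projective structures, and the Weil–Petersson gradient flow for renormalized volume*, Duke Math. J. 168 (2019), 867–896.

[BT] M. Bridgeman and M. H. Tee, *Schwarzian bounds on bending in hyperbolic 3-manifolds*, arXiv:2509.12493.

[D] D. Dumas, *The Schwarzian derivative and measured laminations on Riemann surfaces*, Duke Math. J. 140 (2007), 203–243.

[KP] R. Kulkarni and U. Pinkall, *A canonical metric for Möbius structures and its applications*, Math. Z. 216 (1994), 89–129.

[KT] Y. Kamishima and S. P. Tan, *Deformation spaces on geometric structures*, in Aspects of Low Dimensional Manifolds, Adv. Stud. Pure Math. 20, Kinokuniya, 1992.

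[OS] B. Osgood and D. Stowe, *The Schwarzian derivative and conformal mapping of Riemannian manifolds*, Duke Math. J. 67 (1992), 57–99.

[S] J.-M. Schlenker, *The renormalized volume and the volume of the convex core of quasifuchsian manifolds*, Math. Res. Lett. 20 (2013), 773–786.
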